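\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\loss}[1]{\mathbf{L}(\textup{#1})}
\newenvironment{overview}{\medbreak\noindent\emph{Proof Overview.} }{\medbreak}

\begin{document}

\title{The Value of Waiting in Dynamic Matching Markets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbarpour, Li and Oveis Gharan showed that, in a dynamic matching market with density parameter $d\ge2$, matching agents just before they depart loses at most a fraction $e^{-d/2}/2$ of them in the limit, while any algorithm that cannot foresee departures loses at least $1/(2d+1)$. We give a short proof of both bounds, with explicit error terms for every market size and horizon. The upper bound follows from the expected change of one function of the pool size and the inequality $y\le e^{y-1}$. The lower bound follows by counting matches. No stationary distribution, mixing time or concentration bound is used. The same method shows that greedy matching is asymptotically optimal when departures cannot be foreseen.
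\end{abstract}

\section{Introduction}

A planner who runs a matching market over time has to decide how long to let agents wait. Waiting enlarges the pool of possible partners, but an agent who waits may leave unmatched. Akbarpour, Li and Oveis Gharan \cite{ALO14,ALO20} quantified this trade-off in a model with Poisson arrivals, exponential lifetimes and random compatibilities. They compared the \emph{Greedy} algorithm, which tries to match agents when they arrive, with the \emph{Patient} algorithm, which tries to match them when they are about to leave. Their main theorem says that Patient loses exponentially fewer agents than Greedy.

Their analysis of Patient has four stages. It shows that the pool size is an ergodic Markov chain, bounds the mixing time by a coupling, derives tail bounds for the stationary distribution from the balance equations, and sums the loss against those tails.

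Our first result is a proof of the theorem that needs none of these stages. We work directly on a finite horizon, starting from an empty pool, and obtain explicit bounds. For instance, let 10,000 agents arrive per period for 1,000 periods, with a mean lifetime of one period, and let each pair be compatible with probability $1/1000$. With all error terms included, Greedy loses more than $4.7\%$ of the agents and Patient loses less than $0.4\%$.

Our second result is a by-product. In \cite{ALO14}, the losses of Greedy and of the best algorithm without departure information are placed between $1/(2d+1)$ and $\log(2)/d$. We show that the two losses have the same limit.

\subsection{Related Work}

The closest work is \cite{ALO14}, later published as \cite{ALO20}; theorem numbers below refer to \cite{ALO14}. The model and the limiting bounds are theirs. So are the two formulas that express the loss through the pool size, the argument for the omniscient benchmark, and the rescaling of time in Section~\ref{sec:alpha}. We prove each of these where it is used.

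Kakimura and Zhu \cite{KZ21} carry the stationary analysis over to bipartite markets. Dai and He \cite{DH23} study markets with several types through limiting differential equations. B\"aumler, Bullinger, Kober and Zhu \cite{BBKZ22} allow general lifetimes. They avoid stationary distributions by bounding the pool size uniformly in time, and their bound for Patient concerns constant lifetimes. Each of these works first locates the pool size and then evaluates the loss. Our proof skips the first step.

Two of our tools come from elsewhere. Computing the drift of an exponential test function is a standard device in queueing theory; see Hajek \cite{Haj82} and the transform method of Hurtado-Lange and Maguluri \cite{HM20}. Charging a match to the partner who arrived later follows the lower bound for two-way exchanges of Anderson, Ashlagi, Gamarnik and Kanoria \cite{AAGK17}, who show that greedy matching is asymptotically optimal in a market without departures. What we add is that, for Patient, one test function bounds the loss in terms of itself, and that this already gives the constant $e^{-d/2}/2$.

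\medskip
Section~\ref{sec:model} recalls the model and Section~\ref{sec:results} states the results. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:upper} the upper bounds. The main theorem needs only Sections~\ref{sec:opt} and~\ref{sec:patient}.

\section{The Model}\label{sec:model}

The market runs during $[0,T]$ and starts empty. Agents arrive as a Poisson process of rate $m$. Each becomes \emph{critical} after an independent exponential lifetime of mean $1$. Each pair of agents is compatible, independently, with probability
$$p:=d/m,\qquad\text{where } 0<d\le m.$$
We write $q:=1-p$, with the convention $0^0=1$. The \emph{pool} consists of the agents who have arrived and not yet left, and $Z_t$ is its size at time $t$. Two compatible agents in the pool are \emph{neighbors}. An algorithm may match two neighbors, who then leave. An agent who is not matched by the moment she becomes critical \emph{perishes} and leaves.

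\paragraph{The Goal.} The planner minimizes the \emph{loss}
$$\loss{ALG}:=\frac{\E{\text{number of agents who perish in }[0,T]}}{mT}.$$

\paragraph{Optimum Solutions.} An online algorithm may use the history of the market and its own randomness. It is \emph{uninformed} if it is not told who is critical, so that every agent who becomes critical while in the pool perishes. We write $\loss{OPT}$ for the infimum of the loss over uninformed algorithms. We write $\loss{OMN}$ for the least loss of a planner who knows the whole future.

\paragraph{Rates.} Let $Z$ be the pool size at an independent, uniformly random time in $[0,T]$. Suppose that, given the past, events of some kind occur at rate $r(k)$ whenever the pool size is $k$, and that we record the amount $g(k)$ for each such event. The compensation formula for point processes \cite[Chapter~II]{Bre81} states that
\begin{equation}\label{eq:rates}
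\E{\text{total recorded in }[0,T]}=\int_0^T\E{r(Z_t)g(Z_t)}dt=T\,\E{r(Z)g(Z)},
\end{equation}
provided that $\E{r(Z)|g(Z)|}<\infty$. This condition always holds below: our functions grow at most exponentially, and $Z$ is at most the total number of arrivals, which is Poisson. Arrivals occur at rate $m$, and agents in the pool become critical at total rate $k$.

\section{Our Contributions}\label{sec:results}

The two algorithms are those of \cite{ALO14}.

\begin{definition}[Greedy]
An arriving agent is matched at once to one of her neighbors, if she has any. No other matches are made.
\end{definition}

\begin{definition}[Patient]
An agent who becomes critical is matched to a uniformly random neighbor, if she has any. No other matches are made.
\end{definition}

Greedy is uninformed, so $\loss{Greedy}\ge\loss{OPT}$.

\subsection{Value of Waiting}

The following is the main theorem of \cite{ALO14} (Theorem~3.4), together with the two bounds behind it in non-asymptotic form.

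\begin{theorem}\label{thm:main}
For all $2\le d\le m$ and $T>0$,
$$\loss{Patient}\le\frac12e^{-d/2+d^2/m}+\frac1{4T},
\qquad
\loss{Greedy}\ge\loss{OPT}\ge\frac{1-1/T}{2d+1}.$$
Consequently, for each $d\ge2$ and all sufficiently large $m$ and $T$,
$$\loss{Patient}\le(d+1)\,e^{-d/2}\,\loss{Greedy}.$$
\end{theorem}

\begin{overview}
The two bounds are proved in Theorems~\ref{thm:patient} and~\ref{thm:opt}. They imply the comparison because $\frac12<\frac{d+1}{2d+1}$.

For the lower bound, note that in every matched pair the later arrival found a neighbor when she came. This lets us bound the expected number of matches by $d$ times the expected number of agents who perish.

For the upper bound, we follow $q^{Z_t+1}$. Arrivals lower it and departures raise it, and it stays in $[0,1]$. The rate at which it rises is at most $2p$ times the rate of perishing. Hence $\E{q^{Z+1}}$ is at most about twice the loss. An elementary inequality bounds the loss in terms of $\E{q^{Z+1}}$, and we solve for the loss.
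\end{overview}

\subsection{Value of Optimization}

The next theorem contains the other two bounds on the loss that underlie \cite[Theorem~3.6]{ALO14}. It also identifies the limit for Greedy and OPT.

\begin{theorem}\label{thm:second}
Fix $d>0$, and let $\ell_d<\log(2)/d$ be the positive solution of $(1+x)e^{dx}=2$. As $m,T\to\infty$,
$$\loss{Greedy}\to\ell_d,\qquad\loss{OPT}\to\ell_d,\qquad\liminf\loss{OMN}\ge\frac{e^{-d}}{d+1}.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:opt} and $q^m\to e^{-d}$, every limit point $x$ of $\loss{OPT}$ satisfies $(1+x)e^{dx}\ge2$. By Theorem~\ref{thm:greedy}, every limit point of $\loss{Greedy}$ satisfies the reverse inequality. Since $(1+x)e^{dx}$ is increasing and $0\le\loss{OPT}\le\loss{Greedy}\le1$, both losses tend to $\ell_d$. The last claim follows from Theorem~\ref{thm:omn}.
\end{proof}

\subsection{Technical Contributions}

Put $z=Z/m$. In a large market the loss of Patient is about $\E{ze^{-dz}}$. It is easy to see that the mean of $z$ is at least about $1/2$. This does not suffice, because the loss is dominated by the times at which the pool is small, and so \cite{ALO14} prove that $z$ is concentrated. Our test function shows instead that $z$ has mean at least about $1/2$ even after its law is reweighted by $e^{-dz}$. The reweighted law already accounts for the times at which the pool is small, so no tail estimate is needed.

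\section{Performance of the Optimum Solutions}\label{sec:lower}

This section proves two lower bounds.\footnote{Theorems~4.1 and~4.2 of \cite{ALO14} are stated for all $T>0$ with no term depending on $T$. Some such term is necessary: $\E{Z_t}\le mt$, so \eqref{eq:uninformed} gives $\loss{OMN}\le\loss{OPT}\le T/2$.}

\begin{theorem}\label{thm:opt}
The loss $L$ of any uninformed algorithm satisfies
$$L\ge\frac{1-1/T}{2d+1}.$$
If $d<m$, it also satisfies $1+L+1/T\ge2q^{mL}$. By continuity, the same holds for $L=\loss{OPT}$.
\end{theorem}

\begin{theorem}\label{thm:omn}
$\displaystyle\loss{OMN}\ge\Big(1-\frac1T\Big)\frac{e^{-d}}{d+1}.$
\end{theorem}

\subsection{Loss of the Optimum Online Algorithm}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
In a pool of size $k$, agents perish at rate $k$. By \eqref{eq:rates},
\begin{equation}\label{eq:uninformed}
L=\E{Z}/m.
\end{equation}
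Charge each match to the partner who arrived later. She had a neighbor on arrival, which in a pool of size $k$ has probability $1-q^k$. So the expected number of matches is at most $mT\,\E{1-q^Z}$.

Every agent perishes, is matched, or is in the pool at time $T$. An agent of the last kind has not become critical, so $\E{Z_T}\le m\int_0^Te^{-s}ds\le m$. Adding the three counts and dividing by $mT$ gives
\begin{equation}\label{eq:count}
1\le L+2\,\E{1-q^Z}+\frac1T.
\end{equation}
Since $\E{1-q^Z}\le p\,\E{Z}=dL$, we get $1\le(2d+1)L+1/T$. For the second claim, use Jensen's inequality $\E{q^Z}\ge q^{mL}$ in \eqref{eq:count} instead.
\end{proof}

\subsection{Loss of the Omniscient Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:omn}]
Consider an agent with lifetime $x$ who arrives before time $T-x$. The number of other agents whose lifetimes overlap hers is Poisson with mean at most $m(1+x)$. With probability at least $e^{-d(1+x)}$ none of them is compatible with her, and then she perishes under every algorithm. Therefore
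$$\loss{OMN}\ge\int_0^T\Big(1-\frac xT\Big)e^{-x}e^{-d(1+x)}dx\ge e^{-d}\Big(\frac1{d+1}-\frac1{T(d+1)^2}\Big).$$
The last step extends the integral to $x>T$, where the integrand is negative.
\end{proof}

\section{Performance Analysis}\label{sec:upper}

This section proves two upper bounds, each valid for every $T>0$.

\begin{theorem}\label{thm:greedy}
If $d<m$, then $L=\loss{Greedy}$ satisfies $(1+L)e^{dL}\le1+1/q$. In particular,
$$\loss{Greedy}\le\frac{\log2}{d}+\frac1{2(m-d)}.$$
\end{theorem}

\begin{theorem}\label{thm:patient}
If $2\le d\le m$, then
$$\loss{Patient}\le\frac12e^{-d/2+d^2/m}+\frac1{4T}.$$
\end{theorem}

\subsection{Loss of the Greedy Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
We follow $q^{-Z_t}$. A pool of size $k$ grows by one at rate $mq^k$, which raises this quantity by $pq^{-k-1}$. It shrinks by one at rate $k+m(1-q^k)$, which lowers the quantity by $pq^{-k}$. The total change over $[0,T]$ is nonnegative, because $Z_0=0$. So \eqref{eq:rates} gives
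$$0\le dT\,\E{\frac1q+1-\Big(1+\frac Zm\Big)q^{-Z}}.$$
The function $(1+x/m)q^{-x}$ is convex for $x\ge0$, and $\E{Z}=mL$ by \eqref{eq:uninformed}. Jensen's inequality and $q^{-m}\ge e^d$ yield
$$(1+L)e^{dL}\le(1+L)q^{-mL}\le1+1/q.$$
Hence $dL\le\log(2+p/q)\le\log2+p/(2q)$, which is the second claim.
\end{proof}

\subsection{Loss of the Patient Algorithm}\label{sec:patient}

\begin{proof}[Proof of Theorem~\ref{thm:patient}]
Patient examines a pair only when one of its members is critical, and that member then leaves. So no pair in the pool has been examined yet, and we may toss its compatibility coin at the moment of examination. A critical agent in a pool of size $k$ thus perishes with probability $q^{k-1}$. By \eqref{eq:rates}, the loss equals
$$L:=\frac1m\E{Zq^{Z-1}},$$
where $kq^{k-1}$ is read as $0$ for $k=0$. We compare $L$ with $\E{q^{Z+1}}$ in both directions.

First, we follow $q^{Z_t+1}$. Let the pool size be $k$. An arrival occurs at rate $m$ and lowers this quantity by $pq^{k+1}$. An agent becomes critical at rate $k$, and then at most two agents leave, so the quantity rises by at most
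$$q^{k-1}-q^{k+1}=(1-q^2)\,q^{k-1}\le2p\,q^{k-1}.$$
The total change over $[0,T]$ is at least $-1$. So \eqref{eq:rates} gives $-1\le T\big(2dL-d\,\E{q^{Z+1}}\big)$, that is,
\begin{equation}\label{eq:drift}
\E{q^{Z+1}}\le2L+\frac1{dT}.
\end{equation}

Second, let $c:=d/2-1\ge0$. For $k\ge1$, the inequalities $y\le e^{y-1}$, $q\le e^{-p}$ and $q^2\ge1-2p$ give
$$pkq^{k-1}-cq^{k+1}=q^{k-1}(pk-cq^2)\le e^{-p(k-1)}e^{pk-cq^2-1}\le e^{-d/2+(d-1)p}\le e^{-d/2+d^2/m}.$$
For $k=0$ the left side is not positive, so the bound holds there too. Setting $k=Z$ and taking expectations,
\begin{equation}\label{eq:tangent}
dL\le c\,\E{q^{Z+1}}+e^{-d/2+d^2/m}.
\end{equation}

Substitute \eqref{eq:drift} into \eqref{eq:tangent}. Since $2c=d-2$ and $c/d\le1/2$,
$$dL\le(d-2)L+\frac1{2T}+e^{-d/2+d^2/m},$$
which is the theorem. This also completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
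The error can be made uniform in $d$. For all $m\ge75$ and $2\le d\le m$,
$$\loss{Patient}\le\frac12e^{-d/2}+\frac2m+\frac1{4T}.$$
If $d\le m/10$, this holds because $e^{-d/2}(e^{d^2/m}-1)\le d^2e^{-2d/5}/m\le4/m$. If $d>m/10$, replacing $q$ by $0.9$ can only increase $\E{Zq^{Z-1}}$. The derivations of \eqref{eq:drift} and \eqref{eq:tangent} do not use the true compatibility probability, so they apply with $m/10$ in place of $d$. They give $\loss{Patient}\le\frac12e^{-m/25}+\frac1{4T}$, and $e^{-m/25}\le4/m$ for $m\ge75$.

This sharpens the finite-market estimate of \cite[Theorem~6.2]{ALO14} for $d\ge2$. In addition to $2/m$, that estimate has error terms $\tilde O(m^{-1/2})e^{-d/2}+8\log(m)\log(4/\epsilon)/T+\epsilon m/d^2$.
\end{remark}

\subsection{Loss of the Patient$(\alpha)$ Algorithm}\label{sec:alpha}

The Patient$(\alpha)$ algorithm of \cite{ALO14} gives each agent an extra exponential clock of rate $1/\alpha$. It treats her as critical when this clock rings, and writes her off if she then has no neighbor. Let $\bar\alpha:=1+1/\alpha$.

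\begin{corollary}
If $2\bar\alpha\le d\le m$, the loss of \textup{Patient}$(\alpha)$ is at most
$$\frac12\exp\Big(-\frac d{2\bar\alpha}+\frac{d^2}{\bar\alpha m}\Big)+\frac1{4\bar\alpha T}.$$
\end{corollary}

\begin{proof}
Count an agent as perished as soon as she is written off. The result is the Patient algorithm with lifetimes of rate $\bar\alpha$. Measuring time in units of $1/\bar\alpha$ turns $(m,d,T)$ into $(m/\bar\alpha,d/\bar\alpha,\bar\alpha T)$ and leaves $p$ and $mT$ unchanged. Now apply Theorem~\ref{thm:patient}.
\end{proof}

\section{Concluding Remarks}

The exponential advantage of waiting rests on two facts. An agent who becomes critical removes at most two agents from the pool, and every match requires that some agent found a neighbor on arrival. The first gives \eqref{eq:drift} and the second gives \eqref{eq:count}. Neither requires the market to have reached a steady state, and so $m$ and $T$ may grow at unrelated speeds.

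We have not revisited the results of \cite{ALO14} on discounted welfare and on incentives. It would be interesting to know whether they admit proofs of the same kind, and whether one test function per type suffices in the markets of \cite{KZ21,DH23}.

\end{document}
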